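# A short proof that every mixing conjugacy class is dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bashtanov proved that the conjugacy class of every mixing transformation is dense in the space of mixing transformations with the leash topology. We give a direct, deterministic proof using one Rokhlin tower and two lemmas of a few lines each. The same argument applies to free mixing actions of countable amenable groups. A variant covers infinite measure and answers a question of Ryzhikov.

## 1. Introduction

Let $X=[0,1)$ with Lebesgue measure $\mu$. All sets and maps are measurable, and null sets are ignored. An automorphism (an invertible measure-preserving map) $T$ is *mixing* if $\mu(T^nA\cap A')\to\mu(A)\mu(A')$ as $|n|\to\infty$ for all sets $A,A'$.

Fix a generating sequence of sets $(A_i)$. The *leash topology* on the set $\mathcal M$ of mixing automorphisms, due to Alpern [1] and Tikhonov [13], is given by Tikhonov's complete metric

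$$
\begin{aligned}
\tau(V,T)={}&\sum_{i\ge1}2^{-i}\bigl(\mu(VA_i\triangle TA_i)+\mu(V^{-1}A_i\triangle T^{-1}A_i)\bigr)\\
&+\sup_{n\in\mathbb Z}\sum_{i,j\ge1}2^{-i-j}\bigl|\mu(V^nA_i\cap A_j)-\mu(T^nA_i\cap A_j)\bigr| .
\end{aligned}
$$

**Theorem 1** (Bashtanov [3]). *Let $S,T\in\mathcal M$, let $q$ be a finite family of sets, and let $\varepsilon>0$. There is an automorphism $R$ such that $V=RSR^{-1}$ satisfies*

$$
|\mu(V^nA\cap A')-\mu(T^nA\cap A')|<\varepsilon\qquad\text{for all }n\in\mathbb Z\text{ and }A,A'\in q. \tag{1}
$$

*Consequently, the conjugacy class of every $S\in\mathcal M$ is dense in $(\mathcal M,\tau)$.*

### Previous work

The proof in [3] passes from $S$ to $T$ through a Bernoulli shift. It rests on two earlier theorems.

* The conjugates of a Cartesian product of mixing transformations, and hence those of a Bernoulli shift, are dense in $\mathcal M$ (Tikhonov [13, 14]).
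* A mixing transformation has a set of measure $1/2$ whose images are jointly almost independent (Bashtanov [2]). The set is obtained by a random construction on Rokhlin castles, extending Ryzhikov's result on pairwise almost independence [10].

Bashtanov later extended Theorem 1 to $\mathbb Z^d$-actions [4]. I know of no simpler proof, and recent work [6, 11] still relies on [3, 4].

### What is new

The proof in Sections 2 and 3 neither uses nor reproves the two theorems above. It involves no Bernoulli shift, product system, random choice or higher-order correlation. Its only inputs are two textbook facts (see [7]).

* **Rokhlin's lemma.** If $S$ is aperiodic, $h\ge1$ and $\delta>0$, there is a set $B$ such that $B,SB,\dots,S^{h-1}B$ are disjoint and cover measure more than $1-\delta$.
* **The isomorphism theorem.** Any two sets of finite positive Lebesgue measure, with their normalized measures, are isomorphic.

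We cut a tower for $S$ into thin columns and copy orbit segments of $T$ onto each one. A point that leaves its column is unlikely to be back in that column at any given time (Lemma 2). Starting the copied orbits at suitable times makes the total correlation between different columns uniformly small (Lemma 3). What remains is the correlation of $T$.

Copying orbits onto a tower is the idea of Halmos's conjugacy lemma [7], and Lemma 3 is a classical gliding hump argument. Tikhonov also twists pieces of a tower by widely separated powers in proving his product theorem (see [15]). There the powers act on the other factor of the product; here no product structure is needed.

Section 4 deduces that generic mixing is rank one. Section 5 proves two extensions that appear to be new. Neither section is needed for Theorem 1. The side remark in [3] on non-mixing $S$ is not treated here.

## 2. Two lemmas

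Fix a mixing $S$. For $r\ne0$ the set $\{x:S^rx=x\}$ is null. Otherwise it would contain a set $E$ with $0<\mu(E)<1$ and $S^{rn}E=E$ for all $n$, contradicting mixing. Thus $S$ is aperiodic.

**Lemma 2.** *Let $B\subset[0,1)$ have positive measure and let $\eta>0$. There is a partition $B=B_1\sqcup\dots\sqcup B_K$ with $0<\mu(B_k)<\eta$ and*

$$
\sum_k\mu(B_k\cap S^{-r}B_k)<\eta\qquad\text{for all }r\neq0 .
$$

*Proof.* Let $\rho_j(r)$ be the measure of the set of $x\in[0,1)$ such that $x$ and $S^rx$ lie in the same dyadic interval of length $2^{-j}$. For $r\ne0$, it decreases to $\mu\{x\in[0,1):S^rx=x\}=0$ as $j\to\infty$.

Fix $j_0$ with $2^{-j_0}<\eta$. By mixing, $\rho_{j_0}(r)\to2^{-j_0}$ as $|r|\to\infty$, so only finitely many $r$ have $\rho_{j_0}(r)\ge\eta$. Hence some $j\ge j_0$ has $\rho_j(r)<\eta$ for all $r\ne0$. Let the $B_k$ be the non-null intersections of $B$ with the dyadic intervals of length $2^{-j}$. ∎

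To treat all pairs $A,A'\in q$ at once, we use bounded functions with values in $\mathbb R^q$. Write $|\cdot|$ for the largest absolute value of an entry of a vector or matrix, and define the correlation matrix

$$
[u,v]_n=\int u(x)\,v(S^nx)^{\mathsf T}\,d\mu(x).
$$

It is bilinear in $u,v$, and

$$
|[u,v]_n|\le\int|u|\,d\mu\quad\text{and}\quad |[v,u]_n|\le\int|u|\,d\mu\qquad\text{whenever }|v|\le1. \tag{2}
$$

If $u$ and $v$ have mean zero, mixing gives $[u,v]_n\to0$ as $|n|\to\infty$.

Fix $\delta>0$. Call a list $u_1,\dots,u_k$ of bounded mean-zero functions *separated* if

$$
\Bigl|\sum_{i\ne j}[u_i,u_j]_n\Bigr|<3\delta\qquad\text{for all }n .
$$

The empty list is separated.

**Lemma 3.** *Suppose that $u_1,\dots,u_k$ is separated and that $v=u_1+\dots+u_k$ satisfies $|v|\le1$. Let $w_m$ be bounded mean-zero functions such that $\int|w_m|\,d\mu\le\delta$ and $w_m\to0$ weakly in $L^2$. Then $u_1,\dots,u_k,w_m$ is separated for all large $m$.*

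*Proof.* Put $e(n)=\sum_{i\ne j}[u_i,u_j]_n$. Appending $w_m$ to the list adds to $e(n)$ the term

$$
\Delta_m(n)=[v,w_m]_n+[w_m,v]_n ,
$$

and $|\Delta_m(n)|\le2\delta$ by (2). By mixing, $|e(n)|<\delta$ for all but finitely many $n$. For these $n$ we have $|e(n)+\Delta_m(n)|<3\delta$ for every $m$. For each of the finitely many other $n$, we have $|e(n)|<3\delta$, and $\Delta_m(n)\to0$ by weak convergence. So the inequality also holds there once $m$ is large. ∎

## 3. Proof of Theorem 1

Assume $\varepsilon<1$. Put $\delta=\varepsilon/8$ and

$$
f=\bigl(\mathbf 1_A-\mu(A)\bigr)_{A\in q},\qquad c(n)=\int f(x)\,f(T^nx)^{\mathsf T}\,d\mu(x).
$$

The $(A,A')$ entry of $c(n)$ is $\mu(T^nA\cap A')-\mu(A)\mu(A')$. Thus $|f|\le1$, $|c(n)|\le1$, and $c(n)\to0$ as $|n|\to\infty$.

It suffices to find a function $g$ with the same distribution as $f$ such that

$$
|[g,g]_n-c(n)|<8\delta\qquad\text{for all }n. \tag{3}
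$$

Indeed, $f$ takes finitely many values, so the isomorphism theorem, applied to each level set, gives an automorphism $R$ with $g=f\circ R$. For $V=RSR^{-1}$, the $(A,A')$ entry of $[g,g]_n$ is $\mu(V^nA\cap A')-\mu(A)\mu(A')$. So (3) is exactly (1).

**Step 1: the columns.** Since $c(n)\to0$, we can choose $h$ so large that $\lambda_n=\max(0,1-|n|/h)$ satisfies

$$
|\lambda_nc(n)-c(n)|\le\delta\qquad\text{for all }n. \tag{4}
$$

Take a Rokhlin tower $B,SB,\dots,S^{h-1}B$ whose complement $Y_0$ has measure less than $\delta$. Partition $B$ by Lemma 2 with $\eta=\delta/h^2$. The columns

$$
Y_k=B_k\sqcup SB_k\sqcup\dots\sqcup S^{h-1}B_k\qquad(1\le k\le K)
$$

are disjoint, and each has measure less than $\delta$.

**Step 2: correlations between different columns.** Let $\varphi_k:B_k\to X$ be an isomorphism, where $B_k$ has its normalized measure. For $m\ge1$, define

$$
u_{k,m}(S^ib)=f(T^{i+m}\varphi_kb)\qquad(b\in B_k,\ 0\le i<h),
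$$

and let $u_{k,m}=0$ outside $Y_k$.

On each level $S^iB_k$, with its normalized measure, $u_{k,m}$ has the distribution of $f$. In particular it has mean zero, and $\int|u_{k,m}|\,d\mu\le\delta$. Since $T$ is mixing, for every $E\subset B_k$ and $0\le i<h$ we have

$$
\int_{S^iE}u_{k,m}\,d\mu=\mu(B_k)\int_{\varphi_kE}f\circ T^{i+m}\,d\mu\longrightarrow0\qquad(m\to\infty).
$$

As $|u_{k,m}|\le1$, it follows that $u_{k,m}\to0$ weakly.

Apply Lemma 3 for $k=1,\dots,K$ in turn. Its hypothesis $|v|\le1$ holds because the columns are disjoint. We obtain a separated list of functions $u_k=u_{k,m_k}$. In other words, $u=u_1+\dots+u_K$ satisfies

$$
\Bigl|[u,u]_n-\sum_k[u_k,u_k]_n\Bigr|<3\delta\qquad\text{for all }n. \tag{5}
$$

**Step 3: correlations within a column.** Fix $n$. Split the integral $[u_k,u_k]_n$ over the sets

$$
\{x\in S^iB_k:\ S^nx\in S^jB_k\}\qquad(0\le i,j<h).
$$

Such a set has measure $\mu(B_k\cap S^{-r}B_k)$, where $r=n+i-j$.

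There are $h\lambda_n$ pairs $(i,j)$ with $r=0$. For each of them the set is the whole level $S^iB_k$, and it contributes

$$
\int_{B_k}f(T^{i+m_k}\varphi_kb)\,f(T^{n+i+m_k}\varphi_kb)^{\mathsf T}\,d\mu(b)=\mu(B_k)\,c(n).
$$

For each pair with $r\ne0$, the sets for $k=1,\dots,K$ have total measure less than $\eta$, by the choice of the $B_k$. The integrands are bounded by $1$, so

$$
\Bigl|\sum_k[u_k,u_k]_n-h\mu(B)\,\lambda_nc(n)\Bigr|\le h^2\eta=\delta. \tag{6}
$$

By (4) and $1-\delta<h\mu(B)\le1$, we also have

$$
|h\mu(B)\,\lambda_nc(n)-c(n)|\le2\delta. \tag{7}
$$

**Step 4: conclusion.** Let $g=u$ on the tower. If $Y_0$ is not null, let $g$ on $Y_0$ be any function with the distribution of $f$ for the normalized measure. Then $g$ has the distribution of $f$. By (2),

$$
|[g,g]_n-[u,u]_n|=|[g-u,g]_n+[u,g-u]_n|\le2\delta. \tag{8}
$$

Adding (5)–(8) gives (3), and hence (1).

For density, apply (1) to $q=\{A_i,TA_i,T^{-1}A_i:i\le N\}$. Taking $n=\pm1$, $A=A_i$ and $A'=T^{\pm1}A_i$ gives $\mu(V^{\pm1}A_i\triangle T^{\pm1}A_i)<2\varepsilon$ for $i\le N$. Therefore $\tau(V,T)\le5\varepsilon+4\cdot2^{-N}$, which can be made arbitrarily small. ∎

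## 4. Generic mixing is rank one

An automorphism has *rank one* if every finite family of sets can be approximated arbitrarily well by unions of levels of a single tower. Ornstein [8] proved that mixing automorphisms of rank one exist. For completeness we repeat the deduction made in [3].

**Corollary 4** (Bashtanov). *The rank-one automorphisms form a dense $G_\delta$ subset of $\mathcal M$.*

*Proof.* Density follows by applying Theorem 1 to Ornstein's example.

Let $(C_i)$ be dense in the measure algebra. Let $\mathcal O_N$ be the set of $V\in\mathcal M$ having a tower $E,VE,\dots,V^{h-1}E$ such that each of $C_1,\dots,C_N$ differs from a union of levels by measure less than $1/N$. The rank-one elements of $\mathcal M$ form the set $\bigcap_N\mathcal O_N$.

Suppose $V_j\to V\in\mathcal O_N$, and take such a tower for $V$. The set $E_j=E\setminus\bigcup_{0<i<h}V_j^iE$ is the base of a tower of height $h$ for $V_j$. Convergence in $\tau$ implies weak convergence, so $\mu(V_j^iE_j\triangle V^iE)\to0$ for each $i$. Thus $V_j\in\mathcal O_N$ for large $j$, and $\mathcal O_N$ is open. ∎

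## 5. Two extensions

### Amenable groups

For actions of a countable group, the inequalities (1) define a base of the leash topology [15, Lemma 1]. Density of the conjugacy class was known for mixing $\mathbb Z^d$-actions [4]. It was also known for products of two free mixing actions of a finitely generated monotilable amenable group [15].

**Theorem 5.** *Let $S,T$ be mixing actions on $(X,\mu)$ of a countably infinite amenable group $G$, with $S$ free. For every finite family $q$ and every $\varepsilon>0$, some conjugate $V$ of $S$ satisfies (1) for all $n\in G$.*

We use the Ornstein–Weiss form of Rokhlin's lemma [9] (see also [5]). Given a finite set $N\subset G$ and $\delta>0$, there are finite sets $F_1,\dots,F_s\subset G$ and sets $D_1,\dots,D_s\subset X$ such that:

* the sets $S^iD_t$ ($t\le s$, $i\in F_t$) are disjoint and cover measure more than $1-\delta$;
* $|F_t\cap n^{-1}F_t|\ge(1-\delta)|F_t|$ for all $n\in N$ and all $t$.

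*Proof.* Lemmas 2 and 3 hold with the same proofs, with freeness in place of aperiodicity. Define $\delta,f,c$ as in Section 3.

In Step 1, take the towers above for the finite set $N=\{n:|c(n)|>\delta\}$. Partition each $D_t$ by Lemma 2 with $\eta=\delta/\sum_t|F_t|^2$.

In Step 2, fix a sequence $\gamma_m\to\infty$ in $G$. For a piece $B_k\subset D_t$, put

$$
u_{k,m}(S^ib)=f(T^{i\gamma_m}\varphi_kb)\qquad(b\in B_k,\ i\in F_t).
$$

Then (5) follows as before.

In Step 3, the pairs are $(i,j)\in F_t\times F_t$, and $r=j^{-1}ni$. So (6) holds with $h^2$ replaced by $\sum_t|F_t|^2$ and with $h\mu(B)\lambda_n$ replaced by

$$
\kappa_n=\sum_t|F_t\cap n^{-1}F_t|\,\mu(D_t).
$$

We have $0\le\kappa_n\le1$ for all $n$, and $\kappa_n\ge1-2\delta$ for $n\in N$. Hence $|\kappa_nc(n)-c(n)|\le2\delta$ for all $n$, which replaces (7). The construction of $g$ and the estimate (8) are unchanged, and (3) follows. ∎

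### Infinite measure

Now let $\mu$ be Lebesgue measure on $\mathbb R$. An automorphism $S$ is called *mixing* if $\mu(S^nA\cap A')\to0$ for all sets $A,A'$ of finite measure. Ryzhikov showed that mixing Sidon transformations of rank one have dense conjugacy classes [12]. He asked whether every mixing automorphism does [11, §5, Problem 8]. The answer is yes.

**Theorem 6.** *Let $S,T$ be mixing automorphisms of $(\mathbb R,\mu)$, let $q$ be a finite family of sets of finite measure, and let $\varepsilon>0$. Then some conjugate $V$ of $S$ satisfies (1).*

Density for $\tau$ follows as at the end of Section 3. Here the $A_i$ are taken with $\sum_i2^{-i}\mu(A_i)<\infty$, so that the series defining $\tau$ converge uniformly.

*Proof.* Lemma 2 still holds, since now $\rho_{j_0}(r)\to0$. Lemma 3 holds with "mean zero" replaced throughout by "vanishing outside a set of finite measure". Put $\delta=\varepsilon/6$ and $f=(\mathbf 1_A)_{A\in q}$. Define $c(n)$ as before. It is bounded and tends to $0$, so we can choose $h$ satisfying (4).

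*The columns.* Apply Lemma 2 to $[0,1)$ with $\eta=1/h$. For some piece $I$, the set $B=I\setminus\bigcup_{0<r<h}S^{-r}I$ has positive measure, and then $B,\dots,S^{h-1}B$ are disjoint.

Choose a set $W$ containing $T^{-i}A$ for all $A\in q$ and $0\le i<h$, with $\mu(W)=Mh\mu(B)$ for some positive integer $M$. Partition $B$ by Lemma 2 with $\eta=\delta/(Mh^2)$. Take isomorphisms $\varphi_k:B_k\to W$ for the normalized measures. Put $v_k(S^ib)=f(T^i\varphi_kb)$ for $b\in B_k$ and $0\le i<h$, and $v_k=0$ elsewhere.

Let $z_1,\dots,z_L$ list each $v_k$ exactly $M$ times. Then $\int|z_l|\,d\mu\le\delta$. The functions $f\circ T^i$ ($0\le i<h$) vanish outside $W$, so

$$
\sum_l\mu\{z_l=y\}=\mu\{f=y\}\qquad\text{for every vector }y\ne0. \tag{9}
$$

For the same reason, in the computation of Step 3 each pair with $r=0$ contributes $\mu(B_k)c(n)/\mu(W)$ to $[v_k,v_k]_n$. Hence

$$
\Bigl|\sum_l[z_l,z_l]_n-\lambda_nc(n)\Bigr|\le Mh^2\eta=\delta. \tag{10}
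$$

*Moving the copies apart.* We construct a separated list $u_1,\dots,u_L$ with disjoint supports, such that $u_l$ has the distribution of $z_l$ and

$$
\sup_n\bigl|[u_l,u_l]_n-[z_l,z_l]_n\bigr|\le\delta/L. \tag{11}
$$

Here the support of a function is the set where it is nonzero.

Suppose $u_1,\dots,u_{l-1}$ have been chosen, and let $Z$ be the union of their supports. By mixing, the support of $z_l\circ S^m$ meets $Z$ in a set whose measure tends to $0$ as $m\to\infty$. Move the values on this set, by a measure-preserving bijection, to a set disjoint from both $Z$ and that support. This gives a function $w_m$ that vanishes on $Z$, has the distribution of $z_l$, and satisfies $\int|w_m-z_l\circ S^m|\,d\mu\to0$.

These functions are bounded by $1$, so mixing gives $w_m\to0$ weakly. Also $[z_l\circ S^m,z_l\circ S^m]_n=[z_l,z_l]_n$, so (2) gives $[w_m,w_m]_n\to[z_l,z_l]_n$ uniformly in $n$. By Lemma 3 we may take $u_l=w_m$ with $m$ large.

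Put $g=u_1+\dots+u_L$. By (9), corresponding nonzero level sets of $f$ and $g$ have equal measure. Their zero sets both have infinite measure. So $g=f\circ R$ for an automorphism $R$. Separation, (11), (10) and (4) give $|[g,g]_n-c(n)|<6\delta=\varepsilon$ for all $n$. This is (1) for $V=RSR^{-1}$. ∎
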